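\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs of Approximate EFX for Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of dividing $m$ indivisible chores among $n$ agents with additive costs so that the outcome is approximately envy-free up to any item (EFX).
Zhou and Wu proved that $O(nm\log m)$ time suffices to reach the ratio $2+\sqrt6$ for three agents and the ratio $3n^2-n$ for $n\geq 4$ agents.
We give short, self-contained proofs of both statements, with the same running time and the smaller ratios $4$ and $2n^2$.
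A stopping rule first tells each agent which items are large to her.
For three agents, one balanced partition then does the rest.
For more agents, we run a round-robin over ordered pairs, in which one agent passes to the other the item she dislikes most among those that are not large to the receiver.
\end{abstract}

\section{Introduction}

When chores cannot be split, some envy is unavoidable: a single unpleasant task has to go to somebody.
\emph{Envy-freeness up to any item} (EFX)~\cite{CKMPSW19} tolerates an agent's envy provided that it disappears whichever chore she drops from her bundle.
Even this can be impossible for four or more agents with additive costs~\cite{HT26}.
One therefore asks for an $\alpha$-EFX allocation, in which the cost that remains to her is at most $\alpha$ times her cost for any other bundle.

The first guarantees for general additive costs that do not depend on the number of chores are due to Zhou and Wu~\cite[Theorems~3.1 and~4.1]{ZW24}.
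They compute a $(2+\sqrt6)$-EFX allocation for three agents in $O(m\log m)$ time, and a $(3n^2-n)$-EFX allocation for $n\geq4$ agents in $O(nm\log m)$ time.
Better ratios have been found since, by long case analyses or through market prices (see Section~\ref{sec:related}).
Our aim is to show how little is needed for the original theorems.

\subsection{Main Results}

We prove the following for arbitrary non-negative additive costs.
Both algorithms are deterministic.

\smallskip
\noindent
{\bf Result 1} (Theorem~\ref{thm:three}){\bf .}
{\em For three agents, a $4$-EFX allocation can be found in $O(m\log m)$ time.}

\smallskip
\noindent
{\bf Result 2} (Theorem~\ref{thm:general}){\bf .}
{\em For $n\geq 4$ agents, a $2n^2$-EFX allocation can be found in $O(nm\log m)$ time.}

\smallskip
Since $4<2+\sqrt6$ and $2n^2<3n^2-n$, these imply the two theorems of Zhou and Wu, running times included.
The proofs invoke no external result.
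We do not treat the separate results of~\cite{ZW24} on bi-valued costs.

\paragraph{Main Challenge}
An agent with several chores needs \emph{every} other bundle to look costly to her.
But an item that would serve this purpose may be unbearable to its receiver.
So we must bound each bundle from below in the eyes of the other agents, and from above in the eyes of its owner.

\paragraph{Our Techniques}
We keep the basic plan of Zhou and Wu.
Each agent has a few large items, which she receives only as singletons, and the instance is trivial if some agent has $n-1$ of them.
The savings come from three changes.
\begin{itemize}
\item We define large items by a stopping rule, in place of the two different thresholds in~\cite{ZW24}.
The rule compares items directly with the total cost of the small items, and it serves both theorems.

\item For three agents, Zhou and Wu distinguish three cases, design an algorithm for each, and optimize a parameter across them.
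We combine two of their moves in one construction: two agents agree on a partition from which the third chooses, and each of the two takes the other's large item.
This covers all instances once their Sequential Placement is replaced by a sharper way to balance (Lemma~\ref{lem:balance}).
That method is not ours.
It is the algorithm of Biswas and Barman~\cite{BB18} run on blocks of consecutive items, as in Bu et al.~\cite{BLLST23} and Barman et al.~\cite{BELS24}, and we reprove the case we need.

\item For general $n$, Zhou and Wu estimate the cost of the items that are small to everybody, split these items by two nested almost proportional partitions, regroup the pieces, and then bound each agent's own cost.
Like them, we reserve a share for each pair of agents, but we obtain all shares from one round-robin over pairs.
The usual charging argument for round-robin (see, e.g., \cite{CKMPSW19}) then gives the theorem in one inequality.
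\end{itemize}

\subsection{Other Related Works}\label{sec:related}

For three agents, Afshinmehr et al.~\cite{AADM24} compute a $2$-EFX allocation, even for subadditive costs, by an extensive case analysis.
Christoforidis and Santorinaios~\cite{CS24} independently stated this ratio for additive costs; a counterexample to their algorithm is reported in~\cite{AADM24}.

For general $n$, Garg, Murhekar and Qin~\cite{GMQ25} derived the existence of $4$-EFX allocations from earning-restricted equilibria.
Garg and Murhekar~\cite{GM26} lowered the ratio to $2$, starting from an allocation whose existence Mahara~\cite{Mah25} proved by a fixed-point argument.
Qin et al.~\cite{QFLLC26} and Murhekar~\cite{Mur26} recently obtained the ratio $3+\varepsilon$ in time polynomial in the input length and $1/\varepsilon$.
Both approximate an equilibrium by repeated flow computations, round it, and repair the result by swaps.
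These ratios are better than ours, but the proofs are much longer and do not give the $O(nm\log m)$ bound.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes the notation and introduces the stopping rule.
Sections~\ref{sec:three} and~\ref{sec:general}, which are independent of each other, prove Results~1 and~2.
Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\ldots,n\}$ be the agents, where $n\geq3$, and let $M$ be the set of $m$ chores, also called items.
Agent $i$ has a cost $c_i(e)\geq0$ for each item $e$, and $c_i(S)=\sum_{e\in S}c_i(e)$ for $S\subseteq M$.
An allocation is a partition $(X_1,\ldots,X_n)$ of $M$ into possibly empty bundles, where $X_i$ goes to agent $i$.
Arithmetic operations and comparisons take unit time.

\begin{definition}[$\alpha$-EFX]
Let $\alpha\geq1$.
An allocation is $\alpha$-EFX if $c_i(X_i\setminus\{e\})\leq\alpha\cdot c_i(X_j)$ for all distinct $i,j\in N$ and all $e\in X_i$.
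\end{definition}

An agent with at most one item always meets this condition, so we assume $m\geq n$.
The condition is also unaffected when an agent's costs are multiplied by a positive number.

\begin{definition}[Large/Small Item]\label{def:large}
Fix $\alpha\geq1$.
Agent $i$ lists the items in non-increasing order of cost.
An item $e$ \emph{passes} if the items after it have total cost at most $\alpha\cdot c_i(e)$.
Let $L_i$ be the longest prefix of the list in which every item passes.
The items in $L_i$ are \emph{large} to $i$, the others are \emph{small} to $i$, and we write $s_i=c_i(M\setminus L_i)$.
\end{definition}

All the lists and sets $L_i$ are found in $O(nm\log m)$ time by sorting and taking suffix sums.

\begin{lemma}\label{lem:large}
If $|L_i|\geq n-1$ for some agent $i$, then an $\alpha$-EFX allocation can be read off her list.
Otherwise, every agent $i$ has $|L_i|\leq n-2$ and $s_i>0$, and
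\begin{equation}\label{eq:large}
c_i(e)\geq\frac{s_i}{\alpha}\quad\text{for } e\in L_i,
\qquad\qquad
c_i(e)<\frac{s_i}{\alpha+1}\quad\text{for } e\notin L_i.
\end{equation}
\end{lemma}
\begin{proof}
If $|L_i|\geq n-1$, give the first $n-1$ items on the list of $i$ to the other agents, one each, and give the rest to $i$.
This is $\alpha$-EFX because the $(n-1)$-th item passes.

Otherwise, fix $i$ and let $f$ be the first small item on her list, which exists since $m\geq n$.
It does not pass, so $s_i-c_i(f)>\alpha\cdot c_i(f)$.
This gives $s_i>0$ and the bound for small items.
The last large item, if there is one, passes and is followed by exactly the small items.
This gives the bound for large items.
\end{proof}

From now on we assume that the second alternative of Lemma~\ref{lem:large} holds.

\section{Three Agents}\label{sec:three}

\begin{theorem}\label{thm:three}
For three agents with additive costs, a $4$-EFX allocation can be computed in $O(m\log m)$ time.
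\end{theorem}

We use the fact that two agents can always agree on a nearly even partition.

\begin{lemma}[cf.~\cite{BB18,BLLST23,BELS24}]\label{lem:balance}
Let $k\in\{2,3\}$, and let $R\subseteq M$ satisfy $c_1(e),c_2(e)\leq1$ for all $e\in R$.
In $O(m\log m)$ time we can partition $R$ into $S_1,\ldots,S_k$ so that $|c_i(S_a)-c_i(S_b)|\leq1$ for $i\in\{1,2\}$ and all $a,b$.
\end{lemma}
\begin{proof}
Sort $R$ in non-increasing order of $c_1$ and cut it into blocks of $k$ consecutive items, padding the last block with dummy items of cost zero.
Starting from empty bundles, deal out the blocks one at a time, one item to each bundle: match the items in non-increasing order of $c_2$ to the current bundles in non-decreasing order of $c_2$.

For agent $1$, a block changes $c_1(S_a)-c_1(S_b)$ by at most the length of the interval spanned by its $c_1$-costs.
These intervals lie in $[0,1]$ and have disjoint interiors, so their lengths sum to at most $1$.

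For agent $2$, a block changes $d=c_2(S_a)-c_2(S_b)$ by some $d'\in[-1,1]$, and the matching ensures $dd'\leq0$.
Hence $|d+d'|\leq\max\{|d|,|d'|\}\leq1$ by induction.
\end{proof}

Take $\alpha=4$ in Lemma~\ref{lem:large} and scale the costs so that $s_1=s_2=5$.
Then each agent $i\in\{1,2\}$ has at most one large item, which costs her at least $5/4$, and every other item costs her less than $1$.
In particular, the set $R=M\setminus(L_1\cup L_2)$ has $c_i(R)\geq4$.

\paragraph{The Algorithm}
If agents $1$ and $2$ have a common large item, give it to agent $3$ and split $R$ into $S_1,S_2$ by Lemma~\ref{lem:balance}.
If not, split $R$ into $S_1,S_2,S_3$ by the same lemma and let agent $3$ take her cheapest part, say $S_3$.
Either way, set
\[
X_1=S_1\cup(L_2\setminus L_1),\qquad X_2=S_2\cup(L_1\setminus L_2).
\]

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The algorithm allocates all items in $O(m\log m)$ time, and agent $3$ either holds one item or envies nobody.
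Fix $i\in\{1,2\}$ and let $\mu=\min_a c_i(S_a)$.
There are at most three parts, each of cost at most $\mu+1$, so $4\leq c_i(R)\leq3\mu+2$ and hence $2\leq3\mu$.
Agent $i$ holds one part and at most one further item, which is small to her.
Therefore
\[
c_i(X_i)\leq\mu+2\leq4\mu.
\]
This settles the comparison with every bundle that contains a part.
The only other possible bundle is a common large item $e$, and there $c_i(X_i)\leq s_i=5\leq4\cdot c_i(e)$.
\end{proof}

\section{Four or More Agents}\label{sec:general}

\begin{theorem}\label{thm:general}
For $n\geq4$ agents with additive costs, a $2n^2$-EFX allocation can be computed in $O(nm\log m)$ time.
\end{theorem}

Take $\alpha=2n^2$ in Lemma~\ref{lem:large} and scale the costs so that $s_i=\alpha$ for every $i$.
By~\eqref{eq:large}, an agent's large items cost her at least $1$ each, and her small items less than $1$ each.

\subsection{The Allocation Algorithm}

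Algorithm~\ref{alg:pairs} keeps a pool $P$ of unallocated items and a set $\{1,\ldots,k\}$ of \emph{active} agents.
While some item in the pool is large to all active agents, one of them takes it and leaves.
The agents who stay then pass items to one another in turns.

\begin{algorithm}[htb]
\caption{Round-Robin over Pairs}\label{alg:pairs}
$P\gets M$, $k\gets n$, and $X_i\gets\emptyset$ for all $i\in N$\;
\While{some $e\in P$ is large to all of the agents $1,\ldots,k$}{
  move $e$ from $P$ to $X_k$, and set $k\gets k-1$\;
}
fix a cyclic order of the $r=k(k-1)$ ordered pairs of distinct active agents\;
\While{$|P|\geq n$}{
  let $(i,j)$ be the next pair in the cyclic order\;
  move an item $e\in P\setminus L_j$ with maximum $c_i(e)$ from $P$ to $X_j$\;
}
give each item left in $P$ to the first agent to whom it is small\;
\KwOut{$(X_1,\ldots,X_n)$}
\end{algorithm}

The first loop only removes items of $L_1$, so it ends with $k\geq2$.
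Every item then in the pool is small to some active agent, so the last step uses active agents only.
In the second loop, $P\setminus L_j$ is non-empty because $|P|\geq n>|L_j|$.
Thus all items are allocated, each inactive agent holds one item, and each active agent holds only items that are small to her.

\subsection{The Approximation Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Only active agents need to be checked.
For an active agent $i$ we have $c_i(X_i)\leq s_i=\alpha$, so it is enough to prove that $c_i(X_j)\geq1$ for all $j\neq i$.
If $j$ is inactive, this holds because her item is large to $i$.

Let $j$ be active, and consider the items that are small to $i$.
None of them is allocated in the first loop.
Set aside those in $L_j$ (fewer than $n$), those allocated in the last step (fewer than $n$), and those allocated in the second loop while the pair $(i,j)$ has not yet had a turn (fewer than $r$).
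Together they cost $i$ at most $2n+r$.

Every other small item $e$ is allocated in the second loop, at or after a turn of $(i,j)$.
Charge $e$ to the item $e'\in X_j$ chosen at the latest such turn.
Since $e$ was in $P\setminus L_j$ when $e'$ was chosen, $c_i(e)\leq c_i(e')$.
The pair $(i,j)$ comes up every $r$ turns, so each $e'$ is charged at most $r$ times.
Hence
\[
2n^2=s_i\leq 2n+r+r\cdot c_i(X_j).
\]
As $r\leq n^2-n$, the left side is at least $2n+2r$, and so $c_i(X_j)\geq1$.

For the running time, record for each item the first agent to whom it is small, if any.
With this table, the first loop and the last step take $O(nm)$ time.
Keep each agent's sorted list of the pool as a doubly linked list.
A turn skips at most $n-2$ items of $L_j$ at the head of one list and deletes one item from $n$ lists, so the at most $m$ turns also take $O(nm)$ time.
The initial sorting, in $O(nm\log m)$ time, dominates.
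\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

Once large items are defined by the stopping rule, each of the two theorems of Zhou and Wu for general additive costs follows from one pass through sorted lists, and with a better ratio.
For general $n$, the known constant-factor algorithms~\cite{QFLLC26,Mur26} need approximate market equilibria.
We leave open whether a constant ratio can be reached in $O(nm\log m)$ time, or by an argument as short as those given here.

\end{document}
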